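# Exact decay law of the Sinai well in $D$ dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long time decay of the Sinai well from its deterministic dynamics, in every dimension $D\ge2$. Apart from countably many exceptional radii and energies, the surviving fraction is either exponentially small or asymptotic to $A/t^{\delta}$, with an explicit integer $\delta$ and an explicit $A>0$. For $D\ge3$, every radius, and every energy below $D-2$ times the depth of the well, we prove $N(t)=A/t+O(t^{-1-\gamma})$ for all $\gamma<1/D$.

## I. INTRODUCTION

Fendrik and Sánchez [1], continuing the planar study [2], considered a particle in a cubic well of finite depth with a spherical scatterer at its centre. They concluded that for $D>2$ the surviving fraction $N(t)$ behaves like $\omega_D/t$, where $\omega_D$ is the escape probability per collision. Their argument uses a renewal equation, which treats successive collisions as independent. Their simulations measure the time of the first collision rather than the escape time.

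The time of the first collision is now well understood. Bounds of order $1/t$ on its tail were proved in [3]. Dettmann [4], building on Sanders [5], conjectured the exact asymptotics, and Nándori, Szász and Varjú [6] proved them. The decay law also involves particles that collide many times without escaping, and much less is known about these.

In the plane, exponential escape in the number of collisions is known for small holes, with finite [7] or infinite [8] horizon. A $1/t$ survival law with an explicit constant was derived for the stadium in [9]. For $D\ge3$, the quantitative dynamical results known to us require a finite horizon. They give exponential mixing under a complexity hypothesis [10] and, very recently, without it for spheres in $D=3$ [11]. The Sinai well always has infinite horizon.

Here we prove the decay law with no assumption on independence, complexity, or the size of the scatterer. The main step is that escape through any open hole is exponential in the number of collisions. The resulting amplitude is not proportional to $\omega_D$, and at higher energies the "hidden" corridors of [1] can determine the exponent.

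Our method adapts the relation between escape, entropy and expansion [12,13], Misiurewicz's construction of invariant measures [14], and Pesin theory with singularities [15]. The principle that equality in the entropy formula forces absolute continuity is due to Ledrappier and Young [16]. We prove the versions that we need.

Section II defines the system and its corridors, and Sec. III collects facts on the collision map. Section IV states and proves the decay law, and Sec. V discusses its consequences. Two estimates are proved in the appendices.

## II. THE SINAI WELL AND ITS CORRIDORS

The well is the cube $[-\frac12,\frac12]^D$, of depth $V_0$, with a hard ball of radius $0<R<\frac12$ at its centre. Let $Q$ be the accessible volume and $d=D-1$. The particle has energy $E>0$ and unit speed. Its initial position $q$ and velocity $v\in S^d$ are uniformly distributed. At a face normal to the $i$th axis it escapes if
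$$|v_i|>\kappa:=\cos\Psi=\sqrt{V_0/(E+V_0)},$$
where $\Psi$ is the limit angle of [1]. Otherwise it is reflected.

Let $N(t)$ be the probability of surviving until time $t$, and $F(t)$ the probability of doing so without hitting the scatterer. Positive constants $c,C$ may change from line to line.

Unfolding the wall reflections gives the Lorentz gas with balls centred on $\mathbb Z^D$. Escape occurs on crossing a hyperplane $q_i\in\mathbb Z+\frac12$ with $|v_i|>\kappa$. A straight piece of a surviving trajectory therefore has length at most $1/\kappa$, unless its direction lies in
$$K=\{v\in S^d:\ \max_i|v_i|\le\kappa\}.$$

A set is *free* if it meets none of the open balls. A *corridor* is a nonzero subspace $\mathcal V$, spanned by lattice vectors, that has a free translate. It is *trapped* if it meets $K$.

**Lemma 1.** Let $K'\subset S^d$ be closed. There are a constant $C$ and finitely many corridors meeting $K'$ such that the displacement of every free segment with direction in $K'$ lies within $C$ of the origin or of one of these corridors.

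*Proof.* There are countably many corridors. If the claim fails, there are free segments $[q_j,q_j+\Delta_j]$ with directions in $K'$ such that $|\Delta_j|\to\infty$ and $\operatorname{dist}(\Delta_j,\mathcal V)\to\infty$ for every corridor meeting $K'$. Pass to a subsequence such that $q_j\to q$ modulo $\mathbb Z^D$ and $\mathbf m\cdot\Delta_j$ converges in $[-\infty,\infty]$ for each $\mathbf m\in\mathbb Z^D$.

Let $\mathcal V$ be the orthogonal complement of those $\mathbf m$ for which the limit is finite. The projection of $\Delta_j$ on $\mathcal V^\perp$ converges to some $\Delta$, so $\mathcal V$ meets $K'$. The Fourier coefficients
$$\int_0^1e^{2\pi i\mathbf m\cdot(q_j+s\Delta_j)}ds$$
tend to zero for $\mathbf m\notin\mathcal V^\perp$. Hence the uniform measures on the segments converge, on the torus, to the uniform measure on $[q,q+\Delta]+\mathcal V$. This set must be free. So $\mathcal V$ is a corridor at bounded distance from the $\Delta_j$, a contradiction. ∎

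## III. PRELIMINARY REMARKS

The states just after a collision form the space
$$M=\{x=(q,v):\ |q|=R,\ |v|=1,\ \eta(x):=q\cdot v/R>0\}.$$
Follow the ray of $x$ until it enters an open ball, ignoring tangencies. Let $\tau(x)\ge\tau_{\min}=1-2R$ be the length of the flight, $\ell(x)\in\mathbb Z^D$ the centre of that ball, and $Tx\in M$ the state after reflection.

The map $T$ preserves $d\mu=\eta\,dq\,dv$, the usual measure on oriented lines. The only deep fact about billiards that we use is that **$(T,\mu)$ is ergodic** for every $D\ge2$ and $R<\frac12$. This is the theorem of Sinai and Chernov [17], with the treatment of singularities completed in [18] for algebraic scatterers, which include spheres.

**Lemma 2.** Both $\tau(x)$ and $\tau(T^{-1}x)$ are at most $C\eta(x)^{-D}$. In particular $T$ is a bijection of $M$.

*Proof.* Let primes denote projection on $v^\perp$, so that $|q'|^2=R^2(1-\eta^2)$. The conditions
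$$|z'|\le R\eta/2,\qquad |q'\cdot z'|\le R^2\eta^2/4,\qquad |z\cdot v|\le L$$
define a symmetric convex body of volume at least $cL\eta^D$. For $L=C\eta^{-D}$, Minkowski's theorem gives a lattice point $z\ne0$ in it, and we may take $z\cdot v>R$. Since $|q'-z'|<R$, the ray enters the ball centred at $z$ before time $L$. Time reversal gives the other bound. ∎

Suppose that $x_j\to x$ and $\eta(x_j),\eta(Tx_j)\ge\epsilon>0$. The flights are then bounded. Any limit of them is a free segment that ends transversally on a ball, so it is the flight of $x$. By induction, and by time reversal, the set
$$X_{\epsilon,m}=\{x:\ \eta(T^jx)\ge\epsilon\ \text{ for }|j|\le m\}\tag{3.1}$$
is compact. On it the orbit from $T^{-m}x$ to $T^mx$, including its symbols $\ell$, depends continuously on $x$.

Let $T_x$ be the smooth map, defined near $x$, that carries a ray to the ball centred at $\ell(x)$, disregarding all other balls, and reflects it there. It is injective and preserves $\mu$. On transverse variations $(\xi,\zeta)$ of position and velocity its derivative is [19]
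$$\xi'=U(\xi+\tau\zeta),\qquad \zeta'=U\zeta+\Theta(Tx)\xi'.\tag{3.2}$$
Here $U$ is the reflection. The symmetric operator $\Theta$ has the eigenvalue $2/(R\eta)$ once and the eigenvalue $2\eta/R$ with multiplicity $d-1$. A front $\zeta=B\xi$ expands in area by $\det(I+\tau B)$ and acquires the curvature
$$B'=\Theta(Tx)+U(\tau I+B^{-1})^{-1}U^{-1}.\tag{3.3}$$

This recursion preserves the order of positive operators. Starting it with $\Theta$ at $T^{-m}x$ gives operators $B^{(m)}(x)$ that increase to a solution $B^u(x)$, with $\Theta\le B^u\le\Theta+I/\tau_{\min}$. We put
$$J^{(m)}=\det(I+\tau B^{(m)})\ \uparrow\ J^u=\det(I+\tau B^u).$$

Finally, let $\bar\eta=\min(\eta,\eta\circ T)$, $a=c_0\bar\eta$ and $\Gamma=C_1\bar\eta^{-C_1}$, with $c_0$ small and $C_1$ large. In particular $\Gamma\ge\max(\tau,\eta^{-2})$. For an orbit $x_k=T^kx$, $0\le k\le n$, write $a_k=a(x_k)$, $\Gamma_k=\Gamma(x_k)$ and
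$$\phi_k=e^{-(a_0+\dots+a_{k-1})}+e^{-(a_k+\dots+a_{n-1})},\qquad J^u_n(x)=\prod_{k<n}J^u(x_k).$$
The following lemma is proved in Appendix A.

**Lemma 3.** There is $c_1>0$ such that, if $0<r\sum_{k=0}^n\Gamma_k\phi_k\le c_1$, some set $Y\subset M$ has these properties:

- $\mu(Y)\ge c\,r^{2d}/(\Gamma_0J_n^u(x))$.
- For $y_0\in Y$ the points $y_{k+1}=T_{x_k}y_k$ are defined, and $\operatorname{dist}(y_k,x_k)\le2r\Gamma_k\phi_k$ for $0\le k\le n$.

## IV. THE DECAY LAW IN $D$ DIMENSIONS

### A. Statement of the decay law

Let $\delta$ be the least codimension of a trapped corridor, and define
$$A=\frac1{Q\,|S^d|}\sum_{\mathcal V}G_{\mathcal V}\,|K\cap\mathcal V|.\tag{4.1}$$
The sum runs over the trapped corridors of codimension $\delta$. The factor $|K\cap\mathcal V|$ is surface measure on the unit sphere of $\mathcal V$, or counting measure if $\mathcal V$ is a line. The other factor is
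$$G_{\mathcal V}=\operatorname{vol}\{(q,\Delta)\in[0,1]^D\times\mathcal V^\perp:\ [q,q+\Delta]+\mathcal V\text{ is free}\}.$$

**Theorem.** Let $D\ge2$, $0<R<\frac12$, $E>0$ and $0<\gamma<1/D$.

(a) If no corridor is trapped, then $N(t)\le Ce^{-ct}$.

(b) Otherwise $0\le N(t)-F(t)\le Ct^{-\delta-\gamma}$, and
$$\lim_{t\to\infty}t^\delta N(t)=A<\infty.\tag{4.2}$$
When $\delta=D-1$, we assume for (4.2) that no corridor meets the boundary of $K$.

(c) If $D\ge3$ and $E<(D-2)V_0$, then
$$N(t)=\frac At+O(t^{-1-\gamma}),\qquad A=\frac1{Q\,|S^d|}\sum_{\pm\mathbf m}\frac{(1-2R|\mathbf m|)^2}{|\mathbf m|}\,|K\cap\mathbf m^\perp|>0.\tag{4.3}$$
The sum is over pairs $\pm\mathbf m$ of primitive lattice vectors with $2R|\mathbf m|<1$.

A term of (4.1) vanishes only if $R$ equals the covering radius of the projection of $\mathbb Z^D$ on $\mathcal V^\perp$, or $\kappa$ equals the minimum of $\max_i|v_i|$ on $\mathcal V\cap S^d$. Thus (4.2) holds with $A>0$ unless $R$ or $E/V_0$ belongs to a countable set.

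### B. Counting itineraries

A *path* of order $n\ge1$ is a free polygon $q_0,\dots,q_{n+1}$ with nontangential specular reflections at $q_1,\dots,q_n$. Its segments have directions $v_0,\dots,v_n$ and lengths $\tau_0,\dots,\tau_n$, which we require to be at least $\tau_{\min}/2$. Let $x_1,\dots,x_n\in M$ be its collisions and $\eta_k=\eta(x_k)$.

The *word* of the path is $(\ell_0,\dots,\ell_n)$, where $\ell_k$ is the difference between the centres of the unit cells containing $q_{k+1}$ and $q_k$. Thus $\ell_k=\ell(x_k)$ for $1\le k<n$.

Place a point source at $q_0$. That is, define $B_1,\dots,B_n$ by (3.3) with $B_0^{-1}=0$, and put $J_k=\det(I+\tau_kB_k)$. Fix $\sigma$ with $D\gamma<\sigma<1$.

The next lemma shows that expansion outweighs the number of possible continuations, by a large factor near tangency. It is what makes the infinite horizon tractable.

**Lemma 4.** There are numbers $p_k=p(\ell_k\,|\,\ell_0,\dots,\ell_{k-1})\ge0$, with sum over $\ell_k$ at most one, such that every path satisfies
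$$p_kJ_k\ge c\,\eta_k^{-\sigma},\qquad1\le k\le n.\tag{4.4}$$

*Proof.* Define $1/b_0=0$, $b_k^-=(\tau_{k-1}+1/b_{k-1})^{-1}$ and $b_k=b_k^-+2\eta_k/R$. By induction $B_k\ge b_k^-I+\Theta(x_k)\ge b_kI$. Hence
$$J_k\ge\frac{2\tau_k}{R\eta_k}(1+\tau_kb_k)^{d-1},\qquad \frac{2\eta_k}R\le b_k\le C.\tag{4.5}$$

We claim that, among paths with $b_k\le\beta$, the symbols $\ell_0,\dots,\ell_{k-1}$ determine $v_k$ up to $O(\beta)$. We may assume that $\beta$ is small.

Put $t_j=\tau_j+\dots+\tau_{k-1}$. The recursion gives $1/b_j\ge1/\beta-t_j$, so $t_0\ge1/\beta$. Let $i<k$ be the largest index with $t_i\ge1/(2\beta)$. For $i<j<k$ we have $b_j\le2\beta$, and therefore $b_j-b_{j+1}^-\le4\beta^2\tau_j$. Telescoping gives
$$\frac2R\sum_{j=i+1}^k\eta_j\le b_k+\sum_{j=i+1}^{k-1}(b_j-b_{j+1}^-)\le3\beta.$$
Since $|v_j-v_{j-1}|=2\eta_j$, it follows that
$$q_k-q_j=t_j(v_k+O(\beta)),\qquad i\le j<k.$$
For two paths with the same earlier symbols, let $j$ be the larger of their two indices $i$. Their vectors $q_k-q_j$ differ by $O(1)$, and one of them has length at least $c/\beta$. This proves the claim.

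Let $\mathcal A(\beta,L)$ be the set of values of $\ell_k$ for paths with the given earlier symbols, $b_k\le\beta$ and $\tau_k\le L$. By the claim, it lies within $C(1+L\beta)$ of a fixed segment of length $L$. By Lemma 1 with $K'=S^d$, it also lies within $C$ of a fixed finite union of hyperplanes. So, for $\beta\le C$ and $L\ge\tau_{\min}/2$,
$$\#\mathcal A(\beta,L)\le CL(1+L\beta)^{d-1}.\tag{4.6}$$

Define $p$ by mixing the uniform distributions on the nonempty sets $\mathcal A(2^i,2^j)$, $i,j\in\mathbb Z$, with weights $c(1+|i|)^{-2}(1+|j|)^{-2}$. Given a path, choose $2^{i-1}<b_k\le2^i$ and $2^{j-1}<\tau_k\le2^j$. Both $|i|$ and $|j|$ are $O(1+|\log\eta_k|)$, by (4.5) and Lemma 2. Then (4.5) and (4.6) give
$$p_kJ_k\ge c\,\eta_k^{-1}(1+|\log\eta_k|)^{-4},$$
which implies (4.4). ∎

### C. Exponential escape in the number of collisions

Let $H\subset M$ be nonempty and open, and put
$$S_n(H)=\{x:\ x,Tx,\dots,T^{n-1}x\notin H\}.$$
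A path *avoids* $H$ if $x_1,\dots,x_{n-1}\notin H$. Give it the weight $W=\eta_1^{-\sigma}/(J_1\cdots J_n)$, and define
$$Z_n(\ell_0)=\sum_{\ell_1,\dots,\ell_n}\sup W.$$
The supremum is over paths with the given word that avoid $H$, and is zero if there are none.

**Proposition.** $Z_n(\ell_0)\le Ce^{-cn}$, uniformly in $\ell_0$.

*Proof.* Lemma 4 gives $W\le C^n\prod p_k$, so $Z_n\le C^n$. Suppose that the Proposition fails. Then for infinitely many $n$ there is a finite family of paths of order $n$ avoiding $H$, with a common $\ell_0$ and distinct words, whose total weight is $Z\ge e^{-o(n)}$. We shall contradict ergodicity.

*Step 1. An invariant measure whose entropy is at least its expansion rate.*

Let $\langle\cdot\rangle$ denote the average over the family with probabilities $W/Z$. For any conditional subprobabilities $p_k'$ of the symbols, $\langle W^{-1}\prod p_k'\rangle\le1/Z$. Jensen's inequality gives
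$$\Big\langle\sigma\log\eta_1+\sum_{k=1}^n\log(p_k'J_k)\Big\rangle\le o(n).\tag{4.7}$$
Taking $p_k'=p_k$ and using (4.4), we obtain
$$\Big\langle\sum_{k=2}^n|\log\eta_k|\Big\rangle\le Cn.\tag{4.8}$$

Let $\nu_n$ be the average of the laws of $x_2,\dots,x_{n-1}$. By (4.8) these measures are tight. A subsequence converges to a probability $\nu$ on $M$ with
$$\nu(H)=0,\qquad\int|\log\eta|\,d\nu<\infty.\tag{4.9}$$

Also by (4.8), the compact sets (3.1) satisfy
$$\nu(X_{\epsilon,m})\ge\liminf\nu_n(X_{\epsilon,m})\ge1-C(2m+1)/|\log\epsilon|.$$
Let $\psi$ be a bounded Borel function that, for some fixed $m$, is continuous on every $X_{\epsilon,m}$. Extending it continuously from $X_{\epsilon,m}$ with the same bound and letting $\epsilon\to0$, we get
$$\int\psi\,d\nu_n\to\int\psi\,d\nu.\tag{4.10}$$
This applies to a bounded continuous function composed with $T$, so $\nu$ is invariant.

By (4.9) and Lemma 2, $\log|\ell|$ and $\log J^u$ are integrable. The symbol $\ell$ therefore has finite entropy. Let $h$ be the entropy rate of the process $\ell\circ T^k$ under $\nu$, and let $\lambda=\int\log J^ud\nu$. Let $g_m(x)$ be the conditional $\nu$-probability of the symbol $\ell(x)$ given the $m$ preceding symbols, set to zero if these have probability zero. Then $-\int\log g_m\,d\nu\downarrow h$.

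Fix $m\ge1$ and $0<\theta<1$. In (4.7) take
$$p_k'=(1-\theta)g_m(x_k)+\theta p_k\quad\text{for }m<k<n,$$
and $p_k'=p_k$ otherwise. Monotonicity of (3.3) gives $J_k\ge J^{(m)}(x_k)$ for $m<k<n$. For these $k$,
$$\log(p_k'J_k)\ge\psi(x_k),\qquad\psi=\log\max\{c\theta,\ (1-\theta)g_mJ^{(m)}\}.$$
The sum of the remaining terms of (4.7) is bounded below, by (4.4). Applying (4.10) to the truncations of $\psi$ from above gives $\int\psi\,d\nu\le0$. Letting $\theta\to0$ and then $m\to\infty$, we find
$$h\ge\lambda.\tag{4.11}$$
Both sides are the averages of their values on the ergodic components of $\nu$. We may therefore assume that $\nu$ is ergodic and satisfies (4.9) and (4.11).

*Step 2. Typical orbits do not pass too close to other balls.*

Let $\rho(x)$ be the distance from the flight of $x$ to the balls other than the two at its ends. Put $\chi=\int a\,d\nu>0$. We claim that for $\nu$-almost every $x$ there is $c(x)>0$ with
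$$\rho(T^kx)\ge c(x)e^{-\chi|k|/4},\qquad k\in\mathbb Z.\tag{4.12}$$

Let $\epsilon=\chi/(72D)$. For an orbit $x=x_0,\dots,x_{2n}$, let $w=(\ell(x_0),\dots,\ell(x_{2n-1}))$, and let $[w]$ be the set of points with these symbols. Call $x$ *$n$-typical* if
$$\max_{0\le k\le2n}\Gamma_k\le e^{\epsilon n},\qquad\phi_n\le e^{-\chi n/2},\qquad\nu[w]\,J_{2n}^u(x)\le e^{\epsilon n},$$
where $\phi_n$ refers to this orbit of length $2n$. Apply Birkhoff's theorem and the Shannon–McMillan–Breiman theorem for countable partitions of finite entropy [20] to $T$ and $T^{-1}$. Together with (4.11), they show that almost surely both $x$ and $T^{-2n}x$ are $n$-typical for all large $n$.

Let $\mathcal B_n$ be the set of $n$-typical points with $\rho(x_n)<e^{-\chi n/4}$. For each word $w$ occurring in $\mathcal B_n$, choose one such point and apply Lemma 3 with $r=e^{-4\epsilon n}$, which is allowed for large $n$. The middle points $y_n$ of the resulting orbits form a set $Y_w$ with
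$$\mu(Y_w)\ge ce^{-(8d+2)\epsilon n}\nu[w].$$

These orbits may cross other balls, but only to a depth of $4e^{-3\epsilon n}$. At a reflection, their lines cut the reflecting ball to a depth of at least $R\eta^2/2\ge ce^{-\epsilon n}$. The whole orbit can thus be recovered from $y_n$, in both time directions, by always reflecting at the first ball cut to a depth greater than $e^{-2\epsilon n}$. Consequently the sets $Y_w$ are disjoint.

The line of any point of $Y_w$ passes at distance $R+O(e^{\epsilon n-\chi n/4})$ from a lattice point of norm $O(e^{\epsilon n})$. Such lines have total measure $O(e^{(D+1)\epsilon n-\chi n/4})$. Summing over $w$,
$$\nu(\mathcal B_n)\le Ce^{9D\epsilon n-\chi n/4}=Ce^{-\chi n/8}.$$
The Borel–Cantelli lemma, applied to $\mathcal B_n$ and $T^{2n}\mathcal B_n$, gives (4.12) for large $|k|$. By recurrence $\rho>0$ almost everywhere, and (4.12) follows for all $k$.

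*Step 3. The contradiction.*

For large $C_0$ there is a set $\Lambda$ with $\nu(\Lambda)>0$ whose orbits never enter $H$ and satisfy, for all $k\in\mathbb Z$,
$$\Gamma(T^kx)\le C_0e^{\chi|k|/8},\qquad\rho(T^kx)\ge\frac{e^{-\chi|k|/4}}{C_0},\qquad\sum_{\min(0,k)\le j<\max(0,k)}a(T^jx)\ge\frac{\chi|k|}2-C_0.$$
For $x\in\Lambda_n=\Lambda\cap T^{-n}\Lambda$ and $j=\min(k,n-k)$, these give
$$\Gamma_k\phi_k\le Ce^{-3\chi j/8},\qquad\rho(x_k)\ge ce^{-\chi j/4}.$$

Choose a nonempty open set $H'$ at positive distance from $M\setminus H$. Apply Lemma 3 to $x\in\Lambda_n$ with a small $r$ independent of $x$ and $n$. The perturbed flights miss all other balls, so they form true orbits with the same symbols as $x$. They also avoid $H'$. Different words give disjoint sets, and therefore
$$\Sigma_n:=\sum_{|w|=n}\ \sup_{\Lambda_n\cap[w]}\frac1{J_n^u}\le C\mu(S_n(H'))\to0\tag{4.13}$$
by the ergodicity of $\mu$.

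Now let $g$ be the conditional $\nu$-probability of the present symbol given all preceding ones. On $[w]$, the product $\prod_{k<n}g\circ T^k$ is the conditional probability of $[w]$ given the past. The integral of its reciprocal over $[w]$ is thus at most one. With $f=-\log(gJ^u)$ this yields
$$\Sigma_n\ge\int_{\Lambda_n}\exp\Big(\sum_{k<n}f\circ T^k\Big)d\nu,\qquad\int f\,d\nu=h-\lambda\ge0.$$

Let $n_j$ be the time of the $j$th return to $\Lambda$, and let $s>0$. Kac's formula gives
$$\int_\Lambda\sum_{k<n_j}(f-s)\circ T^k\,d\nu=j(h-\lambda-s)\ge-js.$$
By Jensen's inequality,
$$\sum_{n\ge1}e^{-sn}\Sigma_n\ge\sum_{j\ge1}\int_\Lambda\exp\Big(\sum_{k<n_j}(f-s)\circ T^k\Big)d\nu\ge\nu(\Lambda)\sum_{j\ge1}e^{-js/\nu(\Lambda)}.$$
As $s\to0$, the right side is asymptotic to $\nu(\Lambda)^2/s$. By (4.13) the left side is $o(1/s)$. This is the required contradiction. ∎

### D. Survivors that collide

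We first recall the classical fact that a path is determined by its endpoints and the sequence of balls it hits. Take two such paths, and let $\mathbf n_k,\mathbf n_k'$ be the normals at their collisions. Sum
$$(v_k-v_k')\cdot[(q_{k+1}-q_{k+1}')-(q_k-q_k')]$$
by parts, using $v_k-v_{k-1}=2\eta_k\mathbf n_k$. The result is
$$\sum_{k=0}^n(\tau_k+\tau_k')(1-v_k\cdot v_k')=-2R\sum_{k=1}^n(\eta_k+\eta_k')(1-\mathbf n_k\cdot\mathbf n_k').$$
Both sides must vanish, so the paths coincide.

Put $\hat\tau(x)=\tau(x)$ if $v\in K$, and $\hat\tau(x)=\min(\tau(x),1/\kappa)$ otherwise. Set $\delta=D$ if no corridor is trapped. The next estimate plays the role that bounds on repeated long flights play in the planar theory [21].

**Lemma 5.** For $n\ge1$ and $L,L'\ge\tau_{\min}$,
$$\mu\{x\in S_{n-1}(H):\ \hat\tau(T^{-1}x)\ge L,\ \tau(T^{n-1}x)\ge L'\}\le\frac{Ce^{-cn}}{L^{\delta+\sigma/D}L'}.\tag{4.14}$$

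*Proof.* Call this set $X$. Each $x\in X$, together with lengths $\tau_0\in(L/2,L)$ and $\tau_n\in(L'/2,L')$, defines a path avoiding $H$ with $x_1=x$. We have $d\mu\,d\tau_0=dq_0\,dv_0$. The area expansion of the front emitted from $q_0$ then gives
$$d\mu\,d\tau_0\,d\tau_n=\frac{dq_0\,dq_{n+1}}{\tau_0^d\,J_1\cdots J_n}.$$
For a fixed word, the endpoints range over two unit cells and determine the path. By Lemma 2, $(J_1\cdots J_n)^{-1}=\eta_1^\sigma W\le CL^{-\sigma/D}W$. Hence
$$\tfrac14LL'\mu(X)\le CL^{-d-\sigma/D}\sum_{\ell_0}Z_n(\ell_0),$$
where the sum is over the values of $\ell_0$ that occur. By Lemma 1 with $K'=K$, there are at most $CL^{D-\delta}$ of them. The Proposition completes the proof. ∎

Taking $L=L'=\tau_{\min}$, we obtain for every nonempty open hole
$$\mu(S_n(H))\le Ce^{-cn}.\tag{4.15}$$

For the Sinai well, let $H$ be a small neighbourhood of $(Re_1,e_1)$, where $e_1$ is the first coordinate vector. A particle in $H$ escapes before its next collision.

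If no corridor is trapped, $\hat\tau$ is bounded by Lemma 1. A particle surviving until a large time $t$ then collides within a bounded time, and makes at least $ct$ collisions. So (4.15) proves part (a).

In general, a survivor with $n\ge1$ collisions in $[0,t]$ has straight pieces numbered $0,\dots,n$. Time reversal preserves both survival and the initial measure. At the cost of a factor two, we may assume that a longest piece has index $i\le n/2$.

Parametrize the trajectory by $x_1$ and the time of the first collision, and write $x_k=T^{k-1}x_1$. Then $\hat\tau(x_i)\ge t/(n+1)$ and $x_1,\dots,x_{n-1}\notin H$. For given $x_1$, the time of the first collision lies in an interval of length at most $\min(t,\tau(x_n))$.

Apply (4.14) to $x_{i+1}$, with $n-i$ in place of $n$ and $L=t/(n+1)$. The bound remains true if $L<\tau_{\min}$. For $t\ge2$ we get
$$N(t)-F(t)\le C\sum_{n\ge1}\sum_{i\le n/2}e^{-cn/2}\Big(\frac{n+1}t\Big)^{\delta+\sigma/D}\int_0^t\frac{dL'}{\max(L',\tau_{\min})}\le Ct^{-\delta-\gamma},\tag{4.16}$$
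because $\gamma<\sigma/D$. This is the first assertion of (b).

### E. Survivors that do not collide

It remains to show that $t^\delta F(t)\to A$. Without the restriction $v\in K$, this is the formula of [4,6]. The restriction may remove the largest corridors, so we give a direct proof.

For $t>1/\kappa$, $F(t)$ is the probability that $v\in K$ and $[q,q+tv]$ is free. By Lemma 1, $v$ then lies within $C/t$ of a member of a finite list of trapped corridors. Corridors of codimension greater than $\delta$, and overlaps of two such neighbourhoods, contribute $O(t^{-\delta-1})$.

Near a listed corridor $\mathcal V$ of codimension $\delta$, write
$$v=\sqrt{1-|\Delta|^2/t^2}\;e+\Delta/t,\qquad e\in\mathcal V\cap S^d,\quad\Delta\in\mathcal V^\perp,\quad|\Delta|\le C.$$
Then $dv=(1+o(1))t^{-\delta}de\,d\Delta$. The projections of $[q,q+tv]$ and $[q,q+\Delta]$ on $\mathcal V^\perp$ coincide.

If $[q,q+\Delta]+\mathcal V$ is free, so is the segment. If it is not, a fixed positive fraction of the segment projects into a compact subset of the projection of an open ball. For almost every $e$, the line $\mathbb Re$ is dense in the torus $\mathcal V/(\mathcal V\cap\mathbb Z^D)$. That part of the segment then enters a lattice translate of the ball for all large $t$.

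Moreover, $1_K(v)\to1_K(e)$ unless $e$ is on the boundary of $K$. Such $e$ form a null set if $\dim\mathcal V\ge2$, and are excluded by hypothesis otherwise.

Dominated convergence shows that $t^\delta F(t)$ tends to the expression (4.1), restricted to the list and to $|\Delta|\le C$. Enlarging the list or increasing $C$ cannot change this limit. It therefore equals $A$, which is finite. With (4.16), this proves (b).

If $E<(D-2)V_0$, then $\kappa>1/\sqrt{D-1}$, so the corridor $e_1^\perp$ meets the interior of $K$. Thus $\delta=1$ and $A>0$. For primitive $\mathbf m$ with $2R|\mathbf m|<1$, the free slab normal to $\mathbf m$ has width $w_{\mathbf m}=1/|\mathbf m|-2R$ and volume $|\mathbf m|w_{\mathbf m}$ per cell. Hence $G_{\mathbf m^\perp}=|\mathbf m|w_{\mathbf m}^2$, which gives the amplitude in (4.3). Appendix B shows that $F(t)=A/t+O(t^{-1-1/D})$, and (c) follows. ∎

## V. SUMMARY AND CONCLUSIONS

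We have proved the $1/t$ law proposed in [1] for every $D\ge3$, every radius and all $0<E<(D-2)V_0$. A particle that survives until time $t$ has hit the scatterer with conditional probability $O(t^{-\gamma})$. This justifies the use of first collision times in [1].

The prefactor $\omega_D$ must, however, be replaced by (4.3). For example, when $D=3$, $R\ge\sqrt2/4$ and $E<V_0$,
$$N(t)\sim\frac{3(1-2R)^2(1-4\Psi/\pi)}{2(1-4\pi R^3/3)}\,\frac1t.$$
This amplitude decreases with the limit angle. It has a positive limit as $\Psi\to0$, whereas $\omega_D\to0$.

Beyond the range $E\le V_0$ considered in [1], the exponent can change. Take $D=3$, $\sqrt2/4<R<\sqrt2/3$ and $V_0<E<2V_0$. The only planar corridors are the coordinate planes, and they miss $K$. The body diagonals lie inside $K$, and they are corridors because the projected lattice has covering radius $\sqrt2/3$. Hence $\delta=2$.

We have not determined the exact order of decay at the exceptional parameters where $A=0$. We also do not claim that the error exponent $1/D$ is optimal.

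## APPENDIX A

We prove Lemma 3. Iterating the monotone recursion
$$B^s(x)=U^{-1}\big[\tau I+(B^s(Tx)+\Theta(Tx))^{-1}\big]^{-1}U$$
from the value zero in the distant future gives a solution with $0\le B^s\le I/\tau_{\min}$. By (3.2), the subspaces $\zeta=B^u\xi$ and $\zeta=-B^s\xi$ are invariant. The length $|\xi|$ expands on the first, and contracts on the second, by a factor of at least $1+2\tau_{\min}\bar\eta/R$. Choose $c_0$ so that $e^a$ is at most this factor and at most $2$.

Near $x=(q,v)$, label a point of $M$ by its line, which passes through $q+\xi$ with direction $v+\zeta$, where $\xi,\zeta\perp v$. Introduce coordinates $z=(u,s)$ by
$$\xi=u+s,\qquad\zeta=B^uu-B^ss,\qquad|z|=\max(|u|,|s|).$$
This linear change and its inverse have norm at most $C/\eta$. In these coordinates $T_{x_k}$ becomes
$$z\mapsto(\mathsf A_k^uu,\ \mathsf A_k^ss)+\mathcal N_k(z),\qquad \mathcal N_k(0)=0,\quad D\mathcal N_k(0)=0,$$
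with $\|(\mathsf A_k^u)^{-1}\|,\|\mathsf A_k^s\|\le e^{-a_k}$ and $|\det\mathsf A_k^u|=J^u(x_k)$.

The charts and the maps $T_x$ are given by explicit algebraic formulas. The flight length enters polynomially. The only small denominators come from the discriminants of the intersections of lines with spheres, which are comparable to $\eta^2$. By Lemma 2, the first two derivatives are therefore bounded by a constant times a fixed power of $1/\bar\eta$, on a ball whose radius is a constant times a fixed power of $\bar\eta$. We can thus choose $C_1$ so that, for $|z|\le1/\Gamma_k$:

- $\|D\mathcal N_k(z)\|\le\Gamma_k|z|$;
- the point with coordinate $z$ is within $\Gamma_k|z|$ of $x_k$;
- the density of $\mu$ is at least $1/\Gamma_k$.

Prescribe $|s_0|<r$ and $|u_n|<r$. An orbit with these data is a solution of
$$s_k=\mathsf A^s_{k-1}\cdots\mathsf A^s_0s_0+\sum_{j<k}\mathsf A^s_{k-1}\cdots\mathsf A^s_{j+1}\mathcal N_j^s(z_j),$$
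$$u_k=(\mathsf A^u_{n-1}\cdots\mathsf A^u_k)^{-1}u_n-\sum_{j=k}^{n-1}(\mathsf A^u_j\cdots\mathsf A^u_k)^{-1}\mathcal N_j^u(z_j).$$

Use the norm $\|z\|=\max_k|z_k|/\phi_k$. The terms containing the data have norm at most $r$. Each matrix multiplying $\mathcal N_j$ has norm at most $2\phi_k/\phi_j$. On the ball $\|z\|\le2r$ we have $\|D\mathcal N_j\|\le\epsilon_j:=2r\Gamma_j\phi_j$, and $\sum\epsilon_j\le2c_1$. For $c_1\le1/8$ the equations define a contraction of this ball. Its fixed point depends smoothly on the data and satisfies the required distance bound. Let $Y$ be the set of its initial points.

Fix $s_0$ and transport the plane $ds=0$ along the orbit. Its images are graphs $ds=\mathsf L_kdu$, with
$$1+\|\mathsf L_{k+1}\|\le\frac{1+\|\mathsf L_k\|}{1-\epsilon_k}.$$
Hence $\|\mathsf L_k\|\le1$ throughout, and
$$|\det(\partial u_n/\partial u_0)|\le J_n^u(x)\prod_k(1+\epsilon_k)^d\le CJ_n^u(x).$$
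Since $u_n$ covers a ball of radius $r$, the corresponding $u_0$ fill a volume of at least $cr^d/J_n^u(x)$. Integrating over $s_0$ and using the density bound proves the lemma.

## APPENDIX B

We prove that $F(t)=A/t+O(t^{-1-1/D})$ under the hypotheses of (c). By Lemma 1, a free segment of length $t$ has $|u|\le C/t$, where $u=v\cdot\mathbf m/|\mathbf m|$, for some $\mathbf m$ in a fixed finite set of primitive vectors. Put $\epsilon=t^{-1/D}$. We distinguish three cases.

*The segment stays in a free slab normal to $\mathbf m$.* For given $v$, its starting points have volume $|\mathbf m|(w_{\mathbf m}-t|u|)_+$. On the unit sphere of $\mathbf m^\perp$, the set where some $|e_i|$ is within $C/t$ of $\kappa$ has measure $O(t^{-1/2})$. Integration over $v\in K$ therefore gives
$$|\mathbf m|w_{\mathbf m}^2|K\cap\mathbf m^\perp|\,t^{-1}+O(t^{-3/2}).$$
Overlaps between nonparallel slabs contribute $O(t^{-2})$. Summing and normalizing gives $A/t+O(t^{-3/2})$.

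*The segment is not contained in such a slab, but stays at distance at least $R-\epsilon$ from the hyperplanes $\mathbf m\cdot q\in\mathbb Z$.* These segments have measure at most
$$C\int\big[(w_{\mathbf m}+2\epsilon-t|u|)_+-(w_{\mathbf m}-t|u|)_+\big]du=O(\epsilon/t),$$
whatever the sign of $w_{\mathbf m}=1/|\mathbf m|-2R$.

*The segment comes within $R-\epsilon$ of such a hyperplane $\Pi$.* A subsegment of length $c\epsilon t$ then stays within $R-\epsilon/2$ of $\Pi$. Its projection on $\Pi$ stays at distance at least $c\sqrt\epsilon$ from $\Pi\cap\mathbb Z^D$.

We use Khinchine's flatness theorem [22]: a convex body with no interior point in a given $d$-dimensional lattice has width at most $C(d)$ with respect to some nonzero vector of the dual lattice. Applied to the $c\sqrt\epsilon$-neighbourhood of the projected subsegment, it gives a dual vector $\mathbf m'\perp\mathbf m$ with
$$0<|\mathbf m'|\le C\epsilon^{-1/2},\qquad|\mathbf m'\cdot v|\le C/(\epsilon t).$$
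The velocities in question thus have measure at most
$$\frac C{\epsilon t^2}\sum_{0<|\mathbf m'|\le C\epsilon^{-1/2}}\frac1{|\mathbf m'|}\le Ct^{-2}\epsilon^{-D/2}=Ct^{-3/2}.$$
All the errors are $O(t^{-1-1/D})$, as claimed.
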